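\documentclass[onecolumn,letterpaper,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\dperp}{\partial_\perp}
\newcommand{\dl}{\partial_\ell}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Nonlinear Stability of the 1+log Trumpet in Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary 1+log trumpet slicing of a Schwarzschild black hole is proved to be nonlinearly stable in spherical symmetry. Small asymptotically flat perturbations that satisfy the constraints evolve for all time without gauge shocks. At fixed areal radius they decay like $1/t$, and this rate is sharp. With vanishing shift the solution is smooth on the entire slice, and no boundary condition is needed at the puncture. The same holds for wormhole data whose two sides are close to trumpets. Stability depends on the coefficient $2$ in the slicing condition: for any other positive coefficient, arbitrarily small perturbations can produce a shock. An outer boundary condition is presented for which small perturbations on a finite domain decay exponentially.
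\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%
\section{Introduction}
A large share of black hole simulations combine the BSSN equations \cite{SN,BS}, or a close relative, with the moving puncture gauge \cite{Campanelli,Baker}. The slices in this gauge are determined by the 1+log condition \cite{BM}
\begin{equation}\label{onepluslog}
  \partial_t\alpha - \beta^a\partial_a\alpha = -n\alpha K \ ,
\end{equation}
with $n=2$. Here $\alpha$ is the lapse, $\beta^a$ is the shift and $K$ is the mean curvature. For a Schwarzschild black hole the numerical slices settle on a stationary ``trumpet,'' which is asymptotically flat at one end and cylindrical at the other \cite{Hannam1,BrownPuncture,Hannam2}.

Whether the continuum equations behave in this way is less clear. Brown \cite{Brown} wrote a generalized BSSN (GBSSN) system in spherical symmetry, analyzed its hyperbolicity, and showed numerically that it evolves to the trumpet. His long runs ended in shocks. He left open whether these come from the outer boundary or are a generic feature of the slicing. Garfinkle, Gundlach and Hilditch \cite{GGH} found numerically that excised slices approach the trumpet like $1/t$, but did not establish a mechanism. For most of their wormhole data they found gauge shocks.

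The analytical work that I know of is local or linear. Alcubierre \cite{Alc1,Alc2} derived a condition for a Bona--Mass\'o slicing to be linearly degenerate. He observed that Eq.~(\ref{onepluslog}) violates this condition, but satisfies it approximately near $\alpha=1$ if $n=2$. Li, Baumgarte, Dennison and de Oliveira \cite{Li} studied linear perturbations of the trumpet in two separate limits, far from the hole and at the puncture. For the closely analogous Michel accretion flow \cite{Michel}, Moncrief \cite{Moncrief} showed that linear perturbations remain bounded outside the sonic sphere; see also Ref.~\cite{CMS}.

This article treats the nonlinear problem for all time. For $n=2$, spherically symmetric data near the trumpet never form a shock, and they converge to the trumpet at the rate $1/t$. For every other $n>0$ there are perturbations of arbitrarily small size $\epsilon$ that form a shock, at a time whose logarithm is of order $1/\epsilon$. Alcubierre's approximate criterion is therefore the exact criterion for stability within the family (\ref{onepluslog}).

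The first obstacle to a proof is that the slicing equation contains no evident friction \cite{GGH}. Perturbations decay by leaving, either to infinity or across a horizon for gauge waves that lies inside the black hole. In Sec.~\ref{sec:reduced} the constraints are used to reduce the GBSSN system to two equations. The trumpet and its gauge horizon are described in Sec.~\ref{sec:trumpet}, and the characteristic fields in Sec.~\ref{sec:hyp}. In Sec.~\ref{sec:bc} I bound the solution on a finite domain by the radiation that enters it. In Sec.~\ref{sec:wave} I show that too little radiation is scattered back to sustain a perturbation.

The second obstacle is the puncture, where the lapse collapses and the areal radius fails as a coordinate. It is handled in Sec.~\ref{sec:puncture} with a maximum principle. The theorems are stated and proved in Sec.~\ref{sec:results}.

%%%%%%%%%%%%%%%%%%
\section{GBSSN reduced by the constraints}\label{sec:reduced}
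Write the spacetime metric as
\begin{equation}
  ds^2 = -\alpha^2dt^2 + \gamma^2(dr+\beta^r dt)^2 + R^2d\Omega^2 \ .
\end{equation}
In the variables of Ref.~\cite{Brown}, $\gamma^2=g_{rr}/\chi$ and $R^2=g_{\theta\theta}/\chi$. Let $\dperp\equiv\partial_t-\beta^r\partial_r$ and $\dl\equiv\gamma^{-1}\partial_r$, and define
\begin{equation}
  \Phi\equiv\dl R \ ,\qquad U\equiv-\dperp R/\alpha = RK^\theta_\theta \ .
\end{equation}
A solution of the GBSSN equations and constraints is a vacuum spacetime, so it is locally Schwarzschild. I use units in which the mass is $M=1$. In ingoing coordinates the radial part of the metric is $-F\,dv^2+2\,dv\,dR$, with $F\equiv1-2/R$.

In terms of the coframe $e^0=\alpha\,dt$, $e^1=\gamma(dr+\beta^rdt)$ we have
\begin{equation}\label{forms}
  dv = e^{-\zeta}(e^0+e^1) \ ,\qquad dR = -Ue^0+\Phi e^1 \ .
\end{equation}
The first equation defines the boost parameter $\zeta$. The two expressions for the metric agree precisely when
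\begin{equation}\label{PhiU}
  \Phi+U=e^{\zeta} \ ,\qquad \Phi-U=Fe^{-\zeta} \ .
\end{equation}
Thus $\Phi$ and $U$ are functions of $\zeta$ and $R$. Their partial derivatives are $\Phi_{,\zeta}=U$, $U_{,\zeta}=\Phi$ and $\Phi_{,R}=-U_{,R}=m$, where $m\equiv e^{-\zeta}/R^2$.

The coframe satisfies $de^0=-(\dl\alpha/\alpha)\,e^0\wedge e^1$ and $de^1=-K^r_r\,e^0\wedge e^1$. Put
\begin{equation}
  E_1\equiv(\dperp\zeta+\dl\alpha)/\alpha-m \ ,\qquad E_2\equiv\dl\zeta-m-K^r_r \ .
\end{equation}
The two forms (\ref{forms}) are closed if and only if $E_1=E_2$ and $UE_1+\Phi E_2=0$, respectively. Hence $E_1=E_2=0$, and in particular
\begin{equation}\label{Kzeta}
  K=\dl\zeta-m+2U/R \ .
\end{equation}
Now define $c\equiv\sqrt{n\alpha}$, $s\equiv2c/n$ and $w_\pm\equiv s\pm\zeta$. Since $d\alpha=c\,ds$, the slicing condition reads $\dperp s=-cK$. Combining it with $E_1=0$, we obtain
\begin{equation}\label{weqn}
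  D_\pm w_\pm = (c\pm\alpha)m-2cU/R \ ,\qquad D_\pm\equiv\dperp\pm c\,\dl \ .
\end{equation}
These equations hold for any shift.

Where $\Phi>0$ we can use $R$ as the radial coordinate. Then $\gamma=1/\Phi$, $\beta^R=\alpha U$, $K^R_R=\partial_RU$, and
\begin{equation}\label{speeds}
  D_\pm=\partial_t+\lambda_\pm\partial_R \ ,\qquad \lambda_\pm\equiv-\alpha U\pm c\Phi \ .
\end{equation}
Equations (\ref{weqn}) become a closed system for $w_\pm(t,R)$. An equivalent form is
\begin{equation}\label{flux}
  \partial_t\zeta=-\alpha\Phi\,\partial_R\psi \ ,\qquad \partial_ts=-\sigma^{-1}\partial_RJ \ ,
\end{equation}
where
\begin{equation}
  \psi\equiv\ln(\alpha/\Phi) \ ,\qquad J\equiv R^2Ue^{-\alpha/n} \ ,\qquad \sigma\equiv R^2e^{-\alpha/n}/c \ .
\end{equation}

The reduction can be reversed. Given a solution $w_\pm(t,R)$ with $\alpha>0$ and $\Phi>0$, set $\gamma=1/\Phi$ and $\beta^R=\alpha U$. The second form in Eq.~(\ref{forms}) is then identically $dR$, so $E_1=0$ implies $E_2=0$. It follows that the first form is closed, the metric is Schwarzschild, and Eq.~(\ref{onepluslog}) holds. The conformal variables built from this metric solve the GBSSN equations and constraints.

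%%%%%%%%%%%%%%%%%%
\section{The trumpet slice}\label{sec:trumpet}
The trumpet was found in Refs.~\cite{Hannam1,Hannam2}. I rederive it here in a form that yields the properties needed below. A stationary solution with $\alpha\to1$ at infinity has constant $J$ and $\psi=0$. The relation $\Phi^2-U^2=F$ then becomes
\begin{equation}\label{calF}
  {\cal F}(\alpha,R)\equiv\alpha^2-1+2/R-J^2e^{2\alpha/n}/R^4=0 \ .
\end{equation}
Let $\alpha_c$ be the positive root of $\alpha_c^2+3n\alpha_c=1$, and let $R_c\equiv1/(2n\alpha_c)$. The trumpet has $J>0$ with $J^2=R_c^3e^{-2\alpha_c/n}/2$. The substitution $1/R=\xi\,e^{-2(\alpha-\alpha_c)/3n}/R_c$ turns Eq.~(\ref{calF}) into
\begin{equation}
  \frac{4\xi-\xi^4}{3}=\frac{1-\alpha^2}{1-\alpha_c^2}\,e^{2(\alpha-\alpha_c)/3n} \ .
\end{equation}
For $\xi\ge0$ and $0\le\alpha\le1$ each side has a single critical point, a nondegenerate maximum of value $1$. Subtract each side from $1$ and take signed square roots. This gives a smooth solution $\xi(\alpha)$ with $d\xi/d\alpha<0$ and $\xi(1)=0$. Therefore $1/R$ has a strictly negative derivative on $0\le\alpha\le1$, and the relation can be inverted.

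Trumpet quantities will carry a bar, and a prime on a function of $R$ will denote its derivative. We have shown that $\bar\alpha=\bar\Phi$, $\bar U$ and $\bar\zeta$ are smooth functions of $1/R$ for $R_0\le R\le\infty$. Here $R_0$ is the radius of the cylinder, where $\bar\alpha=0$, $\bar\alpha'>0$ and $\bar U>0$. In particular $R_0<2$. For $n=2$ one has $R_0\approx1.312$ and $R_c\approx1.541$.

The speed $\bar\lambda_-$ is negative for all $R>R_0$. The speed $\bar\lambda_+=\bar\alpha(\bar c-\bar U)$ is negative near $R_0$ and positive near infinity. It is a positive multiple of ${\cal F}_{,\alpha}=2(\bar c^2-\bar U^2)/n$. Where it vanishes ${\cal F}_{,R}$ must vanish as well, so $n\bar\alpha=\bar U^2=1/(2R)$. By Eq.~(\ref{calF}) this happens only at $R_c$. Differentiating Eq.~(\ref{calF}) twice along the trumpet, we find at $R_c$
\begin{equation}
  (d{\cal F}_{,\alpha}/dR)^2={\cal F}_{,\alpha R}^2-{\cal F}_{,\alpha\alpha}{\cal F}_{,RR}
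  =(16\alpha_c^2+24n\alpha_c)/R_c^2>0 \ .
\end{equation}
Thus $\bar\lambda_+$ has the sign of $R-R_c$, and
\begin{equation}
  \kappa\equiv\bar\lambda_+'(R_c)>0 \ .
\end{equation}
The sphere $R=R_c$ is a horizon for gauge waves, with surface gravity $\kappa$.

%%%%%%%%%%%%%%%%%%
\section{Hyperbolicity}\label{sec:hyp}
Fix any radius $R_1$ with $R_0<R_1<R_c$. Until Sec.~\ref{sec:puncture} the domain is $R\ge R_1$. Define the perturbation and its scaled gradient by
\begin{equation}
  u_\pm\equiv w_\pm-\bar w_\pm \ ,\qquad y_\pm\equiv R\,\partial_Ru_\pm \ .
\end{equation}
Smooth initial data are said to have {\it size} $\epsilon$ if
\begin{equation}\label{size}
  |u|+|y|\le\epsilon/R \qquad \hbox{at $t=0$.}
\end{equation}
Up to a constant factor, this says that $\alpha-\bar\alpha$ and $U-\bar U$ are bounded by $\epsilon/R$, and their radial derivatives by $\epsilon/R^2$. This is the usual asymptotically flat falloff. Higher derivatives need not be small. The letter $C$ will denote positive constants that depend only on $n$ and $R_1$, unless stated otherwise.

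I use the classical local theory for diagonal quasilinear systems in one space dimension \cite{Douglis,HW,LiYu}. Smooth data with bounded values and bounded first derivatives have a unique smooth solution, with finite domains of dependence. The speeds need not be distinct. The solution continues as long as its first derivatives are bounded and its values stay in a compact set on which the coefficients are smooth. For small $u$ both speeds are negative at $R_1$, so no boundary condition is imposed there. Let $T_*$ be the maximal time of existence.

The perturbation satisfies
\begin{equation}\label{ueqn}
  R\,D_\pm u_\pm=h_\pm(R,u) \ ,\qquad h_\pm(R,0)=0 \ .
\end{equation}
By Sec.~\ref{sec:trumpet}, $h_\pm$ and $\lambda_\pm$ are smooth functions of $1/R$ and $u$, up to and including $1/R=0$. To find the linear part of $h_\pm$, note that at fixed $R$
\begin{equation}\label{dpsi}
  d\psi=\frac{\lambda_+dw_+-\lambda_-dw_-}{2\alpha\Phi} \ ,\qquad
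  dJ=\frac{\sigma}{2}(\lambda_+dw_++\lambda_-dw_-) \ .
\end{equation}
Insert these in Eqs.~(\ref{flux}), then take the sum and the difference. The linearized equations are
\begin{equation}\label{linear}
  \partial_t(\rho u_\pm)+\partial_R(\bar\lambda_\pm\rho u_\pm)=-k\bar\lambda_\mp\rho u_\mp \ ,
\end{equation}
where $\rho\equiv\sqrt{\bar\sigma}/\bar\alpha$ and $k\equiv[\ln(\bar\alpha\sqrt{\bar\sigma})]'$. The ratio $\rho/R$ is bounded above and below. As $R\to\infty$ we have $Rk\to1$, $R\rho'/\rho\to1$ and $\bar\lambda_\pm\to\pm\sqrt n$. Hence
\begin{equation}\label{flath}
  h_\pm=-\sqrt n\,(u_+-u_-)+O(|u|/R+|u|^2) \ .
\end{equation}

Next consider the gradient. Let $i$ be either sign and $j$ the opposite sign. A comma followed by $i$ or $j$ denotes a partial derivative with respect to $u_i$ or $u_j$. Differentiation of Eq.~(\ref{ueqn}) gives
\begin{equation}\label{yeqn}
  R\,D_iy_i=Rh_{i,R}-h_i+(\lambda_i+h_{i,i}-R\lambda_{i,R})y_i-\lambda_{i,i}y_i^2+(h_{i,j}-\lambda_{i,j}y_i)y_j \ .
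\end{equation}
Following Lax \cite{Lax}, we can remove $y_j$ with the help of the identity
\begin{equation}\label{cross}
  R\,D_iu_j=h_j+(\lambda_i-\lambda_j)y_j \ .
\end{equation}
Define $\mu_i(R,u)$ and $\nu_i(R,u)$ by
\begin{equation}
  \mu_{i,j}=\frac{\mu_i\lambda_{i,j}}{\lambda_i-\lambda_j} \ ,\qquad
  \nu_{i,j}=-\frac{\mu_ih_{i,j}}{\lambda_i-\lambda_j} \ ,
\end{equation}
with $\mu_i=1$ and $\nu_i=3u_i/2$ at $u_j=0$. The characteristic fields are
\begin{equation}\label{Ydef}
  Y_i\equiv\mu_iy_i+\nu_i \ ,\qquad \nu_i=\tfrac12(3u_i-u_j)+O(|u|/R+|u|^2) \ .
\end{equation}
All terms containing $y_j$ cancel in $D_iY_i$. What remains is the Riccati equation
\begin{equation}\label{riccati}
  R\,D_iY_i=-a_iY_i^2+b_iY_i+d_i \ .
\end{equation}
Its coefficients are smooth functions of $1/R$ and $u$, with $a_i=\lambda_{i,i}/\mu_i$ and $d_i(R,0)=0$. They have three properties:
\begin{subequations}\label{props}
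\begin{eqnarray}
  & & b_+(R_c,0)=-2\kappa R_c \ ,\label{redshift}\\
  & & |b_i|\le C(1/R+|u|) \ ,\qquad |d_i|\le C(1/R+|u|)|u| \ ,\label{small}\\
  & & a_+=(n-2)/4+O(1/R+|u|) \ .\label{null}
\end{eqnarray}
\end{subequations}

For the first, observe that $b_+(R,0)=\bar\lambda_++h_{+,+}-R\bar\lambda_+'$. Equation (\ref{linear}) gives $h_{+,+}=-\kappa R_c$ at the gauge horizon.

For the second, set $1/R=0$ and keep only linear terms. Equations (\ref{flath})--(\ref{cross}) give $R\,D_\pm y_\pm=\sqrt n\,(u_+-u_-\pm y_\mp)=-R\,D_\pm\nu_\pm$. The linear part of Eq.~(\ref{riccati}) therefore vanishes at $1/R=0$.

For the third, note that $\lambda_+=-\alpha\sinh\zeta+c\cosh\zeta$ at $1/R=0$. At $\alpha=1$, $\zeta=0$ its derivatives with respect to $s$ and $\zeta$ are $n/2$ and $-1$. The derivative $\lambda_{+,+}$ is their average.

The vanishing of the constant in Eq.~(\ref{null}) for $n=2$ is Alcubierre's observation \cite{Alc2}. In the language of nonlinear wave equations it is the null condition \cite{Klainerman,Christodoulou}.

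%%%%%%%%%%%%%%%%%%
\section{Boundary conditions}\label{sec:bc}
Consider a solution for $0\le t\le T$ and $R_1\le R\le L$, where $L\ge2R_c$. Assume that the data have size $\epsilon$, and that $|u|+|y|\le C\delta$ throughout this domain. Let $\omega(t)$ be a weight with $\omega(0)=1$ and $0\le d\ln\omega/dt\le1/\tau$. For a set $I$ of radii, write
\begin{equation}
  \|\phi\|_I\equiv\sup\{\omega(t)|\phi(t,R)| : 0\le t\le T,\ R\in I\} \ .
\end{equation}
In this section $\delta$ and $1/\tau$ are sufficiently small, depending on $L$ but not on $T$.

The radiation that enters at the outer boundary will be measured by
\begin{equation}\label{Gdef}
  G\equiv R\,\partial_tw_-+\psi \ .
\end{equation}
Equations (\ref{flux}) and (\ref{dpsi}) imply $D_+\psi=(c/\alpha)\partial_tw_-$. Thus $G=0$ is the condition
\begin{equation}\label{sommerfeld}
  (\dperp+c\,\dl)\psi+\frac{c}{\alpha R}\,\psi=0 \ ,\qquad \psi=\ln(\alpha/\dl R) \ .
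\end{equation}
This is a radiation condition of the Bayliss--Turkel type \cite{BT}. It requires no knowledge of the trumpet.

\begin{lemma}\label{lem:energy}
There are a radius $R_*\in(R_1,R_c)$ and a constant $C$, both independent of $L$, such that
\begin{equation}\label{psibound}
  \|\psi\|_{[R_*,L]}\le C\left(\epsilon+L^{7/4}\|G\|_{\{L\}}\right) \ .
\end{equation}
\end{lemma}

\begin{pf}
The argument adds multipliers of Morawetz and redshift type \cite{Morawetz,DR} to the conserved linear energy. Put $Z_\pm\equiv\rho\,\partial_tu_\pm$. By Eq.~(\ref{linear}), the time derivative of Eq.~(\ref{ueqn}) is
\begin{equation}
  D_\pm Z_\pm=-\bar\lambda_\pm'Z_\pm-k\bar\lambda_\mp Z_\mp+O_L(\delta|Z|) \ .
\end{equation}
The subscript on $O_L$ indicates a constant that may depend on $L$. For a positive function $f(R)$ define
\begin{equation}
  q\equiv\frac12\exp\Bigl(-\int_{R_c}^Rf\,dR\Bigr) \ ,\qquad
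  p_+\equiv\bar\lambda_++\sqrt n\,q \ ,\qquad p_-\equiv-\bar\lambda_-(1-q) \ .
\end{equation}
A direct calculation gives
\begin{equation}\label{identity}
  \partial_t\sum_\pm p_\pm Z_\pm^2+\partial_R\sum_\pm p_\pm\lambda_\pm Z_\pm^2=-q\,{\cal Q}+O_L(\delta|Z|^2) \ ,
\end{equation}
where
\begin{equation}
  {\cal Q}\equiv\sqrt n\,(f\bar\lambda_++\bar\lambda_+')Z_+^2
  +2k\bar\lambda_-(\sqrt n+\bar\lambda_+)Z_+Z_-+f\bar\lambda_-^2Z_-^2 \ .
\end{equation}
This quadratic form is positive definite if
\begin{equation}\label{posdef}
  \sqrt n\,f(f\bar\lambda_++\bar\lambda_+')>k^2(\sqrt n+\bar\lambda_+)^2 \ .
\end{equation}
For large $R$ take $f=5/(2R)$. The two sides of Eq.~(\ref{posdef}) are then asymptotic to $25n/(4R^2)$ and $4n/R^2$. On any bounded part of $R\ge R_c$ the inequality holds for all sufficiently large $f$, because $\bar\lambda_+>0$ for $R>R_c$ and $\kappa>0$. At each radius the admissible positive values of $f$ form a half line, so the two choices can be joined smoothly.

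By continuity, Eq.~(\ref{posdef}) and $p_\pm>0$ persist down to some $R_*$ slightly below $R_c$. For $R\ge R_*$ the functions $p_\pm$ and $qR^{5/2}$ are bounded above and below, and
\begin{equation}\label{bulk}
  q\,{\cal Q}\ge R^{-7/2}|Z|^2/C \ .
\end{equation}

Now integrate Eq.~(\ref{identity}) from $R_*$ to $L$. The flux at $R_*$ has a favorable sign, since both speeds are negative there. At $R=L$ put $X_\pm\equiv\pm\bar\lambda_\pm Z_\pm$. The outward flux is
\begin{equation}\label{outflux}
  X_+^2-X_-^2+q\left(\sqrt n\,X_+^2/\bar\lambda_++X_-^2\right)+O_L(\delta|X|^2) \ .
\end{equation}
Let $\varpi$ be the value of $-\bar\lambda_-\rho/R$ at $L$. It is bounded above and below independently of $L$. Equations (\ref{Gdef}) and (\ref{dpsi}) give
\begin{equation}
  X_-=\varpi(G-\psi) \ ,\qquad W\equiv X_++X_-=2\bar\alpha^2\rho\,\partial_t\psi+O_L(\delta|X|) \ .
\end{equation}
It follows that
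\begin{equation}
  X_+^2-X_-^2=W^2-2\varpi GW+2\varpi\psi W
  \ge\partial_t(2\varpi\bar\alpha^2\rho\,\psi^2)-\varpi^2G^2-O_L(\delta|X||\psi|) \ .
\end{equation}
We also have $\psi^2\le2G^2+2X_-^2/\varpi^2$. For small $\delta$ the flux (\ref{outflux}) is therefore at least
\begin{equation}\label{fluxbound}
  \partial_t(2\varpi\bar\alpha^2\rho\,\psi^2)+L^{-5/2}\psi^2/C-CG^2 \ .
\end{equation}

Define the energy
\begin{equation}
  {\cal E}\equiv\int_{R_*}^L\sum_\pm p_\pm Z_\pm^2\,dR+2\varpi\bar\alpha^2\rho\,\psi^2\Big|_{R=L} \ .
\end{equation}
The last term is comparable to $L\psi^2$, so Eqs.~(\ref{bulk}) and (\ref{fluxbound}) yield
\begin{equation}
  d{\cal E}/dt\le-L^{-7/2}{\cal E}/C+CG(t,L)^2 \ .
\end{equation}
Initially $|Z|+|\psi|\le C\epsilon/R$, so ${\cal E}(0)\le C\epsilon^2$. For large $\tau$ we conclude that $\omega^2{\cal E}\le C\epsilon^2+CL^{7/2}\|G\|^2_{\{L\}}$. Finally, Eq.~(\ref{flux}) gives $|\partial_R\psi|\le C|Z|/R$. Integration inward from $L$ and the Cauchy--Schwarz inequality show that $\psi^2\le C{\cal E}$ on $[R_*,L]$.
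\end{pf}

The function $\psi$ controls the rest of the solution, with no loss of derivatives.

\begin{lemma}\label{lem:transport}
For $2R_c\le L_1\le L$ there is a constant $C(L_1)$, independent of $L$, such that
\begin{subequations}
\begin{eqnarray}
  \|u\|_{[R_1,L_1]} & \le & C(L_1)\left(\epsilon+\|\psi\|_{[R_*,L_1]}\right) \ ,\label{ubound}\\
  \|y\|_{[R_1,L_1]} & \le & C(L_1)\left(\epsilon+\|u\|_{[R_1,L_1]}+\|y_-\|_{\{L_1\}}\right) \ .\label{ybound}
\end{eqnarray}
\end{subequations}
\end{lemma}

\begin{pf}
Constants in this proof may depend on $L_1$. Let $I$ be $[R_*,L_1]$ or $[R_1,L_1]$. Suppose that $D_+\phi=\vartheta(R)\phi+S$ on $I$, where $\vartheta$ is continuous and $\vartheta(R_c)\le-\kappa$. Choose a small interval around $R_c$ on which $\vartheta\le-\kappa/2$. Outside this interval and at its endpoints, $\lambda_+$ has the sign of $R-R_c$ and is bounded away from zero. A characteristic of $D_+$, traced backward in time, therefore stays in $I$ and spends only a bounded time outside the small interval. Along the characteristic,
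\begin{equation}
  |\phi(t)|\le Ce^{-\kappa t/2}|\phi(0)|+C\int_0^te^{-\kappa(t-\tilde t)/2}|S(\tilde t)|\,d\tilde t \ .
\end{equation}
For $1/\tau\le\kappa/4$ this implies
\begin{equation}\label{transport}
  \|\phi\|_I\le C\sup_I|\phi(0,\cdot)|+C\|S\|_I \ .
\end{equation}

By Eq.~(\ref{dpsi}) we have $u_-=(\bar\lambda_+/\bar\lambda_-)u_++O(|\psi|+\delta|u|)$. Substitute this into the equation for $u_+$. According to Eq.~(\ref{linear}), the result has the form above with $\vartheta=-(\rho\bar\lambda_+)'/\rho-k\bar\lambda_+$ and $S=O(|\psi|+\delta|u|)$. Note that $\vartheta(R_c)=-\kappa$. Apply Eq.~(\ref{transport}) and absorb the term $\delta\|u\|$. This proves Eq.~(\ref{ubound}) on $[R_*,L_1]$.

On $[R_1,R_*]$ both speeds are negative and bounded away from zero. Integration along characteristics gives $\|u\|_{\{R\}}\le C\epsilon+C\|u\|_{\{R_*\}}+C\int_R^{R_*}\|u\|_{\{r\}}\,dr$. Gronwall's inequality completes the proof of Eq.~(\ref{ubound}).

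Equation (\ref{riccati}) gives $|D_-Y_-|\le C(|Y_-|+|u|)$. Backward characteristics of $D_-$ reach $t=0$ or $R=L_1$ in a bounded time, which bounds $Y_-$. For $Y_+$ use Eq.~(\ref{transport}) with $\vartheta=b_+(R,0)/R$ and $S=O(\delta|Y_+|+|u|)$. This is allowed by Eq.~(\ref{redshift}). Equation (\ref{ybound}) follows.
\end{pf}

%%%%%%%%%%%%%%%%%%
\section{The wave zone}\label{sec:wave}
On the unbounded domain $G$ is not prescribed. It comes from the initial data and from backscatter. We will see that the backscatter carries a factor $L^{-2}\ln L$, which overcomes the factor $L^{7/4}$ in Lemma~\ref{lem:energy}. The argument does not use $y_+$ at large radii, so it applies to every $n$, even as a shock is forming.

\begin{lemma}\label{lem:apriori}
There is a radius $L$ such that, for data of sufficiently small size $\epsilon$ and all $t<T_*$,
\begin{subequations}\label{apriori}
\begin{eqnarray}
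  |u|+|y_-| & \le & C\epsilon\,\frac{\ln(2+R)}{t+R} \qquad \hbox{for $R\ge R_1$,}\label{apriori1}\\
  |y_+| & \le & \frac{C\epsilon}{1+t} \qquad \hbox{for $R_1\le R\le L$.}\label{apriori2}
\end{eqnarray}
\end{subequations}
\end{lemma}

\begin{pf}
The parameters will be fixed in the order $L_0$, $L$, $\tau$, $\delta$, $\epsilon$, with $\max(3,2R_c)\le L_0\le L\le\tau$. Suppose that for $0\le t\le T<T_*$
\begin{equation}\label{bootstrap}
  |u|+|y_-|\le\delta R^{-3/4} \quad (R\ge R_1) \ ,\qquad |y_+|\le\delta \quad (R\le L) \ .
\end{equation}
We may assume that $\sqrt n/2\le\pm\lambda_\pm\le2\sqrt n$ for $R\ge L_0$. In this region $\ln R$ can serve as a parameter along both families of characteristics.

Along an outgoing characteristic, Eqs.~(\ref{ueqn}), (\ref{flath}), (\ref{cross}) and (\ref{Ydef}) give
\begin{equation}\label{outode}
  \frac{d}{d\ln R}\begin{pmatrix}u_+\\u_-\end{pmatrix}
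  =\begin{pmatrix}-1&1\\0&-2\end{pmatrix}\begin{pmatrix}u_+\\u_-\end{pmatrix}
  +O(R^{-3/4}|u|)+O(|Y_-|) \ .
\end{equation}
Along an incoming characteristic, Eqs.~(\ref{riccati}) and (\ref{small}) give
\begin{equation}\label{inode}
  \frac{dY_-}{d\ln R}=O(R^{-3/4}|Y_-|)+O\bigl((R^{-1}+\delta R^{-3/4})|u|\bigr) \ .
\end{equation}
The matrix in Eq.~(\ref{outode}) has eigenvalues $-1$ and $-2$, and $R^{-3/4}$ is integrable with respect to $\ln R$. Gronwall's inequality therefore yields
\begin{subequations}\label{integrated}
\begin{eqnarray}
  R|u| & \le & C\,(R|u|)_{\rm start}+C\int|Y_-|\,dr \ ,\\
  |Y_-| & \le & C\,|Y_-|_{\rm start}+C\int(r^{-2}+\delta r^{-7/4})|u|\,dr \ .
\end{eqnarray}
\end{subequations}
Here $r$ is the areal radius along the characteristic. Outgoing characteristics start at $t=0$ or $R=L_0$, and incoming ones start at $t=0$.

Take $\omega=1+t/\tau$ and define
\begin{equation}
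  {\cal U}(R)\equiv\sup_{t\le T}\omega(t+R)|u(t,R)| \ ,\qquad
  {\cal Y}(R)\equiv\sup_{t\le T}\omega(t+R)|Y_-(t,R)| \ .
\end{equation}
If $(\tilde t,r)$ precedes $(t,R)$ on a characteristic, then $t-\tilde t\le C|R-r|$. The ratio $\omega(t+R)/\omega(\tilde t+r)$ is thus at most $C$ in the incoming case, and at most $C(\tau+R)/(\tau+r)$ in the outgoing case. Equations (\ref{integrated}) become
\begin{subequations}
\begin{eqnarray}
  {\cal U}(R) & \le & C\Bigl(1+\frac{\tau}{R}\Bigr)\left[\frac{\epsilon+L_0\,{\cal U}(L_0)}{\tau}
     +\int_{L_0}^R\frac{{\cal Y}(r)}{\tau+r}\,dr\right] \ ,\label{Uineq}\\
  {\cal Y}(R) & \le & C\epsilon+C\int_R^\infty(r^{-2}+\delta r^{-7/4})\,{\cal U}(r)\,dr \ .\label{Yineq}
\end{eqnarray}
\end{subequations}
These constants are independent of $L_0$, $L$, $\tau$, $\delta$ and $T$.

Let $N\equiv\epsilon+\|\psi\|_{[R_*,L_0]}$. Equation (\ref{ubound}) gives ${\cal U}(L_0)\le C(L_0)N$. By Eq.~(\ref{bootstrap}), ${\cal U}$ grows no faster than $R^{1/4}$ for fixed $T$. Equation (\ref{Yineq}) then shows that ${\cal Y}_*\equiv\sup_{R\ge L_0}{\cal Y}$ is finite. Since $(1+1/z)\ln(1+z)\le1+\ln(1+z)$ for $z>0$, Eq.~(\ref{Uineq}) gives
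\begin{equation}
  {\cal U}(R)\le C(L_0)N+C\,{\cal Y}_*[1+\ln(1+R/\tau)] \ .
\end{equation}
Inserting this in Eq.~(\ref{Yineq}), we find ${\cal Y}_*\le C(L_0)N+CL_0^{-1/2}{\cal Y}_*$. Now fix $L_0$ so large that the last term can be absorbed. Then
\begin{equation}\label{first}
  {\cal Y}(R)\le CN \ ,\qquad {\cal U}(R)\le CN[1+\ln(1+R/\tau)] \ .
\end{equation}

These bounds improve on iteration. Put $\epsilon_1\equiv\epsilon+(\delta+1/\tau)N$. Apply Eq.~(\ref{Yineq}), then Eq.~(\ref{Uineq}), then Eq.~(\ref{Yineq}) again. The successive results are
\begin{equation}\label{iterate}
  {\cal Y}\le C\Bigl(\epsilon_1+\frac NR\Bigr) \ ,\qquad
  {\cal U}\le C\Bigl(\epsilon_1+\frac NR\Bigr)\ln R \ ,\qquad
  {\cal Y}\le C\Bigl(\epsilon_1+\frac{N\ln R}{R^2}\Bigr) \ .
\end{equation}

Next we relate $G$ to $Y_-$. We have $R\,\partial_tw_-=h_--\lambda_-y_-$. At $1/R=0$ its linear part is $\sqrt n\,[Y_--(u_++u_-)/2]$, while the linear part of $\psi$ is $\sqrt n\,(u_++u_-)/2$. The terms in $u$ cancel in $G$, so
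\begin{equation}
  |G|\le C|Y_-|+C(1/R+|u|)|u| \ .
\end{equation}
With Eqs.~(\ref{first}) and (\ref{iterate}) this gives $\|G\|_{\{L\}}\le C(\epsilon_1+NL^{-2}\ln L)$. Lemma~\ref{lem:energy} now shows that
\begin{equation}
  N\le CL^{7/4}\epsilon+C\left[L^{-1/4}\ln L+L^{7/4}(\delta+1/\tau)\right]N \ .
\end{equation}
Fix $L$, and then $\tau$ and $\delta$, so that the coefficient of $N$ on the right is at most $1/2$ and the requirements of Sec.~\ref{sec:bc} are met. These choices depend only on $n$ and $R_1$, so $N\le C\epsilon$. Equation (\ref{first}) and Lemma~\ref{lem:transport} give Eqs.~(\ref{apriori}) for $t\le T$.

For small $\epsilon$, Eqs.~(\ref{apriori}) imply Eq.~(\ref{bootstrap}) with $\delta/2$ in place of $\delta$. The same improved bound holds initially. The lemma follows by continuity in $T$, provided the weighted supremum in Eq.~(\ref{bootstrap}) is continuous in time. To check this, note that $y/R$ is bounded on any compact subinterval of $[0,T_*)$. Equations (\ref{ueqn}) and (\ref{yeqn}) then bound $D_iu_i$ and $D_iy_i$ by a multiple of $|u|+|y|$. Gronwall's inequality on domains of dependence gives $|u|+|y|=O(1/R)$ on that subinterval. Thus $R^{3/4}(|u|+|y_-|)$ tends to zero uniformly at infinity, and its supremum is continuous.
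\end{pf}

%%%%%%%%%%%%%%%%%%
\section{The puncture}\label{sec:puncture}
In this section $n=2$, so that $s=c$ and $\alpha=c^2/2$. Near the cylinder $\Phi$ can vanish. I therefore set the shift to zero and label the normal lines by their initial proper distance $x$. A puncture lies at $x=-\infty$. The unknowns are $w_\pm$ and $R$. They satisfy Eqs.~(\ref{weqn}) together with
\begin{equation}\label{zeroshift}
  \partial_tR=-\alpha U \ ,\qquad \gamma=\gamma_0(x)\,e^{\alpha/2}/R^2 \ .
\end{equation}
The formula for $\gamma$ is the integral of the slicing condition, with $\gamma_0$ fixed by the data. This is again a diagonal system, and its coefficients are smooth even at $c=0$. It implies
\begin{equation}
  \partial_t\Phi=-U\dl\alpha \ ,\qquad
  \partial_t(\partial_xR-\gamma\Phi)=\alpha m\,(\partial_xR-\gamma\Phi) \ .
\end{equation}
The constraint $\dl R=\Phi$ is therefore preserved. The system also gives $E_1=E_2=0$, so its solutions are 1+log slicings of Schwarzschild spacetime.

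On the trumpet, $\bar K=\bar U\bar\alpha'/2$ tends to a positive limit $K_0$ at the cylinder, and $\dl\bar c=\bar c\,\bar\alpha'/2$ tends to zero. The distance from the limiting state will be measured by
\begin{equation}
  \Delta\equiv c+|R-R_0|+|\Phi|+|K-K_0|+|\dl c| \ .
\end{equation}

\begin{lemma}\label{lem:puncture}
There are absolute constants $\eta_0>0$ and $C_0$ with the following property. Consider a smooth solution with $\alpha>0$ and bounded speeds $c/\gamma$, for $0\le t\le T$, on a region $x\le x_1(t)$ or $x_2(t)\le x\le x_1(t)$. Suppose that $U>0$ and $\Delta\le\eta\le\eta_0$ at $t=0$ and on the boundary curves. Then $U>0$ and $\Delta\le C_0\eta$ throughout the region.
\end{lemma}

\begin{pf}
Put $Q\equiv\dl c$. The GBSSN equation for $K$ and the derivative of $\partial_tc=-cK$ are
\begin{subequations}
\begin{eqnarray}
  \partial_tK+c\,\dl Q & = & -Q^2-2c\Phi Q/R+\alpha\left[(K-2U/R)^2+2U^2/R^2\right] \ ,\\
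  \partial_tQ+c\,\dl K & = & -KQ+\alpha(K-2U/R)Q \ .
\end{eqnarray}
\end{subequations}
Let $P_\pm\equiv K\pm Q$. Fix $\eta_1$ so small that $\Delta\le\eta_1$ implies $P_\pm\ge K_0/2$ and keeps $R$ and $U^2=\Phi^2-F$ away from zero. As long as $\Delta\le\eta_1$ there is an absolute constant $A$ such that
\begin{equation}
  \left|D_\pm P_\pm-\tfrac12P_\pm(P_\mp-P_\pm)\right|\le Ac \ ,\qquad
  |\partial_tR|+|\partial_t\Phi|\le Ac \ .
\end{equation}
Moreover, $\partial_tc=-cK$ and $D_\pm c=-cP_\mp$ are at most $-K_0c/2$. Set $\Lambda\equiv4A/K_0$. Then $c$, $|R-R_0|+\Lambda c$ and $|\Phi|+\Lambda c$ decrease along the normal lines.

Suppose first that the region is compact. Consider the four functions $\Lambda c+(P_i-K_0)$ and $\Lambda c-(P_i-K_0)$, with $i=\pm$. Assume that their overall maximum is attained at a point that lies neither at $t=0$ nor on a boundary curve. If it is attained by $\Lambda c+(P_i-K_0)$, then $P_j\le P_i$ at that point, and
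\begin{equation}
  D_i(\Lambda c+P_i-K_0)\le-2Ac+Ac<0 \ .
\end{equation}
The function was then larger slightly earlier on the same characteristic, a contradiction. If the maximum is attained by $\Lambda c-(P_i-K_0)$, then $P_j\ge P_i$ and the same contradiction follows. Together these bounds give $\Delta\le C_0\eta$. If $C_0\eta_0<\eta_1$, continuity in time shows that the condition $\Delta\le\eta_1$ never fails.

If the region is unbounded, restrict it to $x\ge x_0+Vt$, where $V$ exceeds the speeds. Backward characteristics and normal lines do not leave through the new boundary, so the argument is unchanged. Now let $x_0\to-\infty$.
\end{pf}

%%%%%%%%%%%%%%%%%%
\section{Results}\label{sec:results}
The first result concerns the region $R\ge R_1$, where $R_1$ can be as close to the cylinder as we like. Recall that $u$ determines the lapse and the spatial metric, while $u$ and $y$ determine the extrinsic curvature.

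\begin{theorem}\label{thm:main}
Let $n>0$ and $R_0<R_1<R_c$. There are $\epsilon_0>0$ and $C$ such that the following statements hold for data of size $\epsilon\le\epsilon_0$.

(a) If $n=2$, the solution is smooth for all $t\ge0$ and
\begin{equation}\label{decay}
  |\alpha-\bar\alpha|+|U-\bar U|\le C\epsilon\,\frac{\ln(2+R)}{t+R} \ ,\qquad |y|\le C\epsilon \ .
\end{equation}
On every bounded range of $R$, both $u$ and $y$ are $O(\epsilon/t)$. There are data of arbitrarily small size, and a bounded range of $R$, for which $\sup_R|u|$ is not $o(1/t)$.

(b) If $n\ne2$, then $T_*\ge e^{1/(C\epsilon)}$. For every $0<\epsilon\le\epsilon_0$ there is a compactly supported perturbation of size $\epsilon$ with $T_*\le e^{C/\epsilon}$. As $t\to T_*$ the first bound in Eq.~(\ref{decay}) persists, while $K$ becomes unbounded.
\end{theorem}

\begin{pf}
By Lemma~\ref{lem:apriori}, only $Y_+$ in the region $R\ge L$ remains to be controlled. Every outgoing characteristic in this region starts at $t=0$ or $R=L$, with $|Y_+|\le C\epsilon$. Along it, Eqs.~(\ref{riccati}), (\ref{props}) and (\ref{apriori1}) give
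\begin{equation}\label{final}
  \lambda_+\frac{dY_+}{d\ln R}=-\left[\frac{n-2}{4}+O(R^{-3/4})\right]Y_+^2
  +O(R^{-3/4})\,Y_++O(\epsilon R^{-3/2}) \ .
\end{equation}

(a) For $n=2$ every coefficient in Eq.~(\ref{final}) is integrable with respect to $\ln R$. As long as $|Y_+|\le1$, Gronwall's inequality gives $|Y_+|\le C\epsilon$. For small $\epsilon$ this bound therefore holds up to $T_*$, and the continuation criterion gives $T_*=\infty$. Equation (\ref{decay}) follows. A characteristic crosses any bounded range of $R\ge L$ in a bounded time, with source $d_+=O(|u|)$. This extends the decay (\ref{apriori2}) to that range.

To see that the rate is sharp, take $u_-=0$ and $u_+=\epsilon/(2R)$ initially. By Eq.~(\ref{Ydef}), $Y_-(0,R)$ is asymptotic to $-\epsilon/(4R)$. Let $R_2\le R\le2R_2$ with $R_2\ge L$, and let $t$ be large. The incoming characteristic through $(t,R)$ starts at a radius comparable to $t$. Along it $|u|\le C\epsilon\,t^{-1}\ln r$. Integration of Eq.~(\ref{inode}) gives
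\begin{equation}
  t\,Y_-(t,R)\le-\epsilon/C+C\epsilon R_2^{-1/2} \ .
\end{equation}
Fix $R_2$ so that the right side is negative. If $tu$ tended to zero uniformly on $[R_2,2R_2]$, then $t\,\partial_Ru_-$ would stay below a negative constant there. Integration over $R$ gives a contradiction.

(b) Along an outgoing characteristic $\ln R$ grows by at most $\ln(1+Ct)$. Equation (\ref{final}) therefore preserves a bound $|Y_+|\le C\epsilon$ while $\epsilon\ln(1+Ct)$ is below a fixed small constant. This proves the lower bound on $T_*$.

The upper bound comes from the mechanism found by John \cite{John} for radial waves in flat space. Take $u_-=0$ and $u_+=(\epsilon/R_2)\,\phi(R/R_2)$ initially, with $R_2\ge2L$. Here $\phi$ is a fixed smooth function supported in $(1/2,2)$, with $\phi(1)=0$ and $(n-2)\phi'(1)<0$. It is scaled so that Eq.~(\ref{size}) holds, a condition that does not involve $R_2$.

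Follow the outgoing characteristic from $R_2$. Remove the linear term in Eq.~(\ref{final}) with an integrating factor, which lies between $1/2$ and $2$ for large $R_2$. Let $B$ be the product of this factor with $-{\rm sign}(n-2)\,Y_+$. For large $R_2$,
\begin{equation}
  \frac{dB}{d\ln R}\ge\frac{B^2}{C}-C\epsilon R^{-3/2} \ ,\qquad
  B_0\equiv B(R_2)=\frac{\epsilon|\phi'(1)|}{R_2} \ .
\end{equation}
The last term in the inequality integrates to at most $C\epsilon R_2^{-3/2}$. Fix $R_2$, independently of $\epsilon$, so that this is less than $B_0/2$. Then $B\ge B_0/2+C^{-1}\int B^2\,d\ln R$. By comparison with the corresponding equality, $B$ cannot remain finite beyond $\ln(R/R_2)=2C/B_0$. Hence $T_*\le e^{C/\epsilon}$.

Since $T_*$ is finite, Lemma~\ref{lem:apriori} and the continuation criterion show that $\partial_Ru_+$ becomes unbounded while $u$ and $\partial_Ru_-$ stay small. By Eq.~(\ref{Kzeta}), $K$ is unbounded.
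\end{pf}

The rate in part (a) agrees with the numerical rate reported in Ref.~\cite{GGH}. The breakdown in part (b) is a gauge shock in the sense of Ref.~\cite{Alc1}. It occurs in the wave zone, so excision cannot prevent it.

Now consider complete slices with topology ${\mathbb R}\times S^2$. An {\it outer part} of such a slice is a half line of $x$ on which $R$ increases from $R_1$ to infinity. Trumpet data have one outer part and an infinite inner part. Wormhole data have two outer parts joined by a compact inner part.

\begin{theorem}\label{thm:puncture}
Let $n=2$ and $0<\eta\le\eta_0$. Choose $R_1\in(R_0,R_c)$ so that the trumpet has $\Delta\le\eta/2$ for $R\le R_1$. There is an $\epsilon>0$ with the following property. Take smooth trumpet or wormhole data with positive lapse that satisfy the constraints. Suppose that each outer part has size $\epsilon$, and that $U>0$ and $\Delta\le\eta$ on the inner part.

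Then the GBSSN equations with vanishing shift have a smooth solution on the whole slice for all $t\ge0$, with no boundary condition at the puncture. Each outer part converges to the trumpet as in Theorem~\ref{thm:main}(a). On the rest of the slice $\Delta\le C_0\eta$ for all time, and the lapse decays exponentially along each normal line.
\end{theorem}

\begin{pf}
Theorem~\ref{thm:main} gives the solution on each outer part for all time. (For a left outer part, reverse the orientation.) Transform it to vanishing shift by integrating $dR/dt=-\alpha U$. The normal lines and both families of characteristics leave the outer part at $R=R_1$, so nothing in the inner part affects it. For small $\epsilon$, Eq.~(\ref{decay}) gives $U>0$ and $\Delta\le\eta$ on the curves $R=R_1$.

Enlarge the inner part by a thin collar of each outer part, lying in $R<2$. There $U>|\Phi|$, so $\zeta$ is regular. Solve Eqs.~(\ref{weqn}) and (\ref{zeroshift}) locally in time on the enlarged region. By uniqueness in domains of dependence, this solution agrees with the outer solutions where they overlap. The equation $\partial_tc=-cK$ keeps the lapse positive.

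As long as the solution exists, Lemma~\ref{lem:puncture} gives $\Delta\le C_0\eta$ on the inner part. This bounds $R$, $\zeta$ and $c$. It also bounds $\dl R=\Phi$, $\dl c$ and, through Eq.~(\ref{Kzeta}), $\dl\zeta$. By Eq.~(\ref{zeroshift}), $\gamma$ is bounded above and below on bounded time intervals. The first derivatives with respect to $x$ are therefore bounded on such intervals, and the construction continues for all time. Finally, $\partial_t\alpha=-2\alpha K\le-K_0\alpha$ on the inner part.
\end{pf}

The trumpet itself satisfies the hypotheses of Theorem~\ref{thm:puncture}, and so do all sufficiently small perturbations of it. For wormhole examples, cut a trumpet far down its cylinder and join $R(x)$ and $c(x)$ to their mirror images with a partition of unity. In the joining region the constraints are solved by
\begin{equation}
  \Phi=\partial_xR \ ,\qquad U=\sqrt{\Phi^2-F} \ ,\qquad K^r_r=(\partial_x^2R-1/R^2)/U \ .
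\end{equation}
On the trumpet $R-R_0$, $c$ and their derivatives tend to zero as $x\to-\infty$, so $\Delta<\eta$ if the cut is deep enough. Thus there is a nonempty open set of wormhole data that never form a gauge shock. Such slices remain wormholes, as emphasized in Refs.~\cite{BrownPuncture,GGH}, while each outer part converges to the trumpet.

The last result addresses the question raised in Ref.~\cite{Brown} of whether a better outer boundary condition can eliminate shocks.

\begin{theorem}\label{thm:finite}
Let $n>0$, $R_0<R_1<R_c$ and $L\ge2R_c$. There are positive constants $\epsilon_0$, $\tau$ and $C$, depending also on $L$, with the following property. Every smooth solution on $R_1\le R\le L$ that has data of size $\epsilon\le\epsilon_0$ and obeys Eq.~(\ref{sommerfeld}) at $R=L$ satisfies
\begin{equation}
  |u|+|y|\le C\epsilon\,e^{-t/\tau}
\end{equation}
throughout its interval of existence. In particular, no gauge shock forms.
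\end{theorem}

\begin{pf}
Use $\omega=e^{t/\tau}$ in Sec.~\ref{sec:bc}, and assume $|u|+|y|\le\delta$ up to time $T$. Since $G=0$ at $R=L$, Eqs.~(\ref{psibound}) and (\ref{ubound}) give $\|u\|_{[R_1,L]}\le C\epsilon$. The boundary condition can be written as $\lambda_-y_-=h_-+\psi$, so $|y_-|\le C|u|$ at $R=L$. Equation (\ref{ybound}) then gives $\|y\|_{[R_1,L]}\le C\epsilon$. For small $\epsilon$ this improves the assumption, and the theorem follows by continuity in $T$.
\end{pf}

The scope of these results should be stated carefully. They concern spherically symmetric solutions of the continuum equations that satisfy the constraints. The foliation defined by Eq.~(\ref{onepluslog}) does not depend on the shift. Theorems \ref{thm:main} and \ref{thm:puncture} therefore also describe the slices of a $\Gamma$--driver evolution, such as the cases $E^+_\pm$ and $L^+_\pm$ of Ref.~\cite{Brown}, for as long as its spatial coordinates remain regular. I have not proved that those coordinates do remain regular.

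Some restriction on the size of the data appears to be necessary, in view of the shocks found numerically in Ref.~\cite{GGH}. The time symmetric wormhole with unit lapse is not a small perturbation of the trumpet. Whether its evolution stays smooth for all time remains open.

\end{document}
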